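\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cBb}{\mathcal{B}^\bullet}
\newcommand{\cFb}{\mathcal{F}^\bullet}
\newcommand{\cGb}{\mathcal{G}^\bullet}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ad}{\operatorname{ad}}
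\newcommand{\ee}{\operatorname{e}}
\newcommand{\gen}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[A short proof of the sandwich criterion]{A short proof of the sandwich criterion for Bernstein's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeffries and Lieberman proved Bernstein's inequality for a graded algebra in characteristic zero, assuming that some nonzerodivisor vanishing on the singular locus has a sandwich Bernstein-Sato polynomial without roots in $\N$. We give a short proof that counts monomials in local coordinates and derivations. It uses neither linear simplicity nor the grading, so the inequality extends to finitely generated algebras with connected spectrum and to arbitrary filtrations. One further dimension count recovers their stronger conclusion that a graded algebra satisfying the criterion is a Bernstein algebra.
\end{abstract}

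\maketitle

\section{Introduction}

Some singular rings have a theory of $D$-modules much like that of a polynomial ring, and one would like to recognize these rings by a finite computation. In this paper, $K$ is a field of characteristic zero, $R$ is a finitely generated commutative $K$-algebra of dimension $d$, and $D_R$ is its ring of $K$-linear differential operators.

\emph{Bernstein's inequality} is the statement that nonzero $D_R$-modules have dimension at least $d$, where dimension is the growth rate of a filtration. It is classical for polynomial rings, and was extended to invariant rings of finite groups in \cite{AHJNTW}. To reach other singularities, Jeffries and Lieberman \cite{JL} introduced \emph{sandwich Bernstein-Sato equations}
\[ \sum_i \alpha_i(s)\, f^{s+1}\, \beta_i(s) = b(s) f^s. \]
These are identities between operators, with $f\in R$, $\alpha_i(s),\beta_i(s)\in D_R[s]$, and $b(s)\in K[s]$. Say that $R$ satisfies the \emph{sandwich criterion} if there is such an equation in which $f$ is a nonzerodivisor, $R_f$ is regular, and $b(s)$ has no root in $\N=\{0,1,2,\dots\}$. Our purpose is to give a simpler proof of their main theorem.

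\begin{theorem}[{\cite[Theorem~1.1 and Corollary~6.2]{JL}}]\label{thm:main}
Assume that $R$ is $\N$-graded with $[R]_0=K$ and satisfies the sandwich criterion. Give $D_R$ any Bernstein filtration. Then:
\begin{enumerate}
\item $\Dim(M)\geq d$ for each nonzero $D_R$-module $M$.
\item $R$ is a Bernstein algebra: the filtration is linearly simple, of dimension $2d$, and of finite positive multiplicity.
\end{enumerate}
\end{theorem}

The proof in \cite{JL} deduces (1) from (2). It first establishes linear simplicity for smooth algebras, using the structure theory of smooth and \'etale maps and a long induction on commutators in a standard \'etale extension. It then passes from $D_{R_f}$ to $D_R$ by comparing generator, Bernstein, and localized filtrations. Finally, it proves that the differential signature is positive, in order to obtain the growth of $D_R$ from \cite[Theorem~4.32]{AHJNTW}.

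The first of these stages can be replaced by an earlier theorem of Bavula \cite[Section~5]{Bav}, whose proof is the closest antecedent of ours. On a coordinate chart, he uses the characteristic polynomial of a function, with estimates on degrees and denominators, to find a multiple of it that is a polynomial in the coordinates. He differentiates that polynomial down to a constant, and combines the charts by raising a partition of unity to a power.

Both arguments deal with an arbitrary nonzero operator. Our observation is that the inequality only requires linear combinations of the monomials $y^\mu\theta^\nu$, where the $y_i$ are local coordinates and the $\theta_i$ are the partial derivatives with their denominators cleared. There are already about $n^{2d}$ such monomials with $|\mu|,|\nu|\leq n$, which is enough for Joseph's counting argument \cite[Section~9.4]{Cou}. Their combinations have polynomial coefficients from the start, so there is no \'etale or algebraic extension to control, and every computation takes place in $D_R$ itself. This proves (1) directly, in a more general form.

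\begin{theorem}[Theorem~\ref{thm:BI}]
Assume that $\Spec(R)$ is connected and that $R$ satisfies the sandwich criterion. For any filtration on $D_R$ there is an integer $A>0$ such that every compatibly filtered module $(M,\cGb)$ with $G^i\neq0$ satisfies
\[ \dim_K G^{i+An}\geq \binom{n+d}{d}\qquad\text{for all } n\in\N. \]
\end{theorem}

Beyond basic commutative algebra, the proof uses only the freeness of K\"ahler differentials at a regular point. Part (2) is Theorem~\ref{thm:BA}. It needs one more fact, the bound $\dim_K[R]_i=O(i^{d-1})$, which takes the place of characteristic polynomials. Differential signature is not used in either part.

The steps of differentiating on a chart and combining charts by taking powers come from \cite{Bav}, and the iteration of the sandwich equation comes from \cite{JL}. Independent monomials are also counted in the proofs of Bernstein's inequality by Lyubeznik \cite{Lyu} for polynomial rings and by Hsu \cite{Hsu} for certain Braverman--Kazhdan spaces. We do not assume any result of these papers.

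The following table lists the notation and terms used below.

\medskip
\begin{center}
\begin{tabular}{lll}
$\cFb$, $\cGb$, $\Dim$ & filtrations and their dimension & Definition~\ref{def:filt}\\
$\gen{\delta_1,\dots,\delta_k}{n}$ & the space $\sum_j F^n\delta_jF^n$ & Notation~\ref{not:gen}\\
$\cBb$ & Bernstein filtration & Definition~\ref{def:Ber}\\
$(y,\theta,h)$ & chart with denominator $h$ & Definition~\ref{def:chart}\\
 & $n$-combination & Definition~\ref{def:chart}
\end{tabular}
\end{center}

\section{Background}

We regard elements of $R$ as multiplication operators. Thus $\delta r$ is a product in $D_R$, while $\delta(r)$ is the value of $\delta$ at $r$. For a derivation $\theta$ we have $[\theta,r]=\theta(r)$.

\subsection{Filtrations and dimension}

\begin{definition}\label{def:filt}
A \emph{filtration} $\cFb$ on $D_R$ is a chain of $K$-subspaces $F^0\subseteq F^1\subseteq\cdots$ with union $D_R$ such that $1\in F^0$ and $F^iF^j\subseteq F^{i+j}$. A \emph{compatible filtration} $\cGb$ on a $D_R$-module $M$ is a chain of $K$-subspaces $G^0\subseteq G^1\subseteq\cdots$ with union $M$ such that $F^iG^j\subseteq G^{i+j}$. For $M\neq0$, put
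\[ \Dim(\cGb)=\limsup_{n\to\infty}\frac{\log\dim_K G^n}{\log n}\in[0,\infty], \]
and let $\Dim(M)$ be the infimum of $\Dim(\cGb)$ over all compatible filtrations.
\end{definition}

\begin{notation}\label{not:gen}
Given a filtration $\cFb$, let $\gen{\delta_1,\dots,\delta_k}{n}$ be the span of the products $\alpha\delta_j\beta$ with $\alpha,\beta\in F^n$. We will repeatedly use that the subscripts add:
\[ \eta\in\gen{\delta_1,\dots,\delta_k}{n}\quad\Longrightarrow\quad \gen{\eta}{n'}\subseteq\gen{\delta_1,\dots,\delta_k}{n+n'}. \]
\end{notation}

The next definition is needed only for the statement of Theorem~\ref{thm:main} and in Section~\ref{sec:LS}.

\begin{definition}[\cite{AHJNTW}]\label{def:Ber}
Suppose that $R$ is $\N$-graded with $[R]_0=K$, and has homogeneous algebra generators of degree less than a positive integer $w$. The \emph{Bernstein filtration} $\cBb$ of slope $w$ is the filtration in which $B^n$ is spanned by the homogeneous operators $\delta$ with $\deg(\delta)+w\ord(\delta)\leq n$.

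It is \emph{linearly simple} if there is $L$ such that $1\in\gen{\delta}{Ln}$ for all $n\in\N$ and all nonzero $\delta\in B^n$. The ring $R$ is a \emph{Bernstein algebra} if, in addition, $\Dim(\cBb)=2d$ and the multiplicity $\ee(\cBb)=\limsup_n n^{-2d}\dim_K B^n$ is finite and positive.
\end{definition}

A graded ring with $[R]_0=K$ has no nontrivial idempotents, so its spectrum is connected.

\subsection{Sandwich equations}

\begin{definition}
The ring $R$ satisfies the \emph{sandwich criterion} with respect to a nonzerodivisor $f$ if $R_f$ is regular and there are finitely many $\alpha_i(s),\beta_i(s)\in D_R[s]$ and a polynomial $b(s)\in K[s]$ such that
\begin{equation}\label{eq:SBS}
\sum_i\alpha_i(t)\,f^{t+1}\,\beta_i(t)=b(t)f^t\quad\text{and}\quad b(t)\neq0\qquad\text{for all } t\in\N.
\end{equation}
\end{definition}

This is the hypothesis of \cite[Theorem~1.1]{JL}, where regularity of $R_f$ is expressed by saying that $f$ is in the singular locus. The condition $[R]_0=K$ enters there through the definition of Bernstein filtration. We do not require $f$ to be homogeneous.

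\begin{lemma}\label{lem:iterate}
Let $R$ satisfy the sandwich criterion with respect to $f$. If $F^c$ contains the coefficients of all the $\alpha_i(s)$ and $\beta_i(s)$, then $1\in\gen{f^t}{ct}$ for all $t\in\N$.
\end{lemma}
\begin{proof}
By \eqref{eq:SBS} we have $f^t\in\gen{f^{t+1}}{c}$. Now use induction on $t$.
\end{proof}

\begin{lemma}\label{lem:domain}
If $R$ satisfies the sandwich criterion and $\Spec(R)$ is connected, then $R$ is a domain.
\end{lemma}
\begin{proof}
Since $R\subseteq R_f$, the ring $R$ is reduced. We recall why each minimal prime $\p$ is then stable under $D_R$. Given $r\in\p$, choose $u\notin\p$ with $ur=0$. If $\delta$ has order less than $\ell$, its $\ell$-fold commutator with $u$ vanishes. Evaluating this commutator at $r$ gives $u^\ell\delta(r)=0$, so $\delta(r)\in\p$.

Let $\p\neq\q$ be minimal primes. The local rings of $R_f$ are domains, so $f^t\in\p+\q$ for some $t$. By Lemma~\ref{lem:iterate}, the identity operator is a sum of products $\alpha f^t\beta$, and evaluating at $1$ gives $1\in\p+\q$. Thus the irreducible components of $\Spec(R)$ are disjoint, and by connectedness there is only one.
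\end{proof}

\section{Bernstein's inequality from monomials on a chart}

\begin{definition}\label{def:chart}
A \emph{chart} $(y,\theta,h)$ with \emph{denominator} $h\in R$ consists of elements $y_1,\dots,y_d\in R$ and $K$-derivations $\theta_1,\dots,\theta_d$ of $R$ such that
\[ \theta_i(y_i)=h\qquad\text{and}\qquad\theta_i(y_j)=0\quad\text{for } i\neq j. \]
For $\mu,\nu\in\N^d$, write $y^\mu\theta^\nu=y_1^{\mu_1}\cdots y_d^{\mu_d}\,\theta_1^{\nu_1}\cdots\theta_d^{\nu_d}$. An \emph{$n$-combination} on the chart is an operator
\[ \sum_{|\mu|,|\nu|\leq n}\lambda_{\mu\nu}\,y^\mu\theta^\nu \]
with scalars $\lambda_{\mu\nu}\in K$ that are not all zero. The operator itself is not assumed to be nonzero, and the $\theta_i$ need not commute.
\end{definition}

\begin{example}
The criterion is verified in \cite[Section~7]{JL} for the Segre product $R=K[u_iv_j]$ and $f=u_1v_1$. Here $f$ is itself a denominator. Take the coordinates $u_1v_1$, $u_iv_1$, $u_1v_j$ for $i,j\geq2$, and the respective derivations $u_1\partial_{u_1}-\sum_{j\geq2}v_j\partial_{v_j}$, \ $u_1\partial_{u_i}$, \ $v_1\partial_{v_j}$.
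\end{example}

In general we use several charts.

\begin{lemma}\label{lem:cover}
If $R$ is a domain and $R_f$ is regular, then some positive power of $f$ is a sum of denominators of charts.
\end{lemma}
\begin{proof}
If $(y,\theta,h)$ is a chart, so is $(y,u\theta,uh)$ for any $u\in R$. The sums of denominators therefore form an ideal, and it suffices to find a denominator outside any given prime $\q$ with $f\notin\q$.

As $R_\q$ is regular and $K$ has characteristic zero, the module $\Omega_{R_\q|K}$ is free \cite[Tag~00TX]{Stacks}. Its rank is the transcendence degree of $R$, namely $d$. It is generated by differentials of elements of $R$, so by Nakayama's lemma it has a basis $\mathrm{d}y_1,\dots,\mathrm{d}y_d$ with $y_i\in R$. Let $\partial_1,\dots,\partial_d$ be the dual derivations of $R_\q$. Choose $h\in R\smallsetminus\q$ such that each $h\partial_i$ maps a finite set of algebra generators of $R$ into $R$. Then $\theta_i=h\partial_i$ preserves $R$, and $(y,\theta,h)$ is a chart.
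\end{proof}

Fix any filtration $\cFb$ on $D_R$. The next lemma contains the only computation with operators in the proof.

\begin{lemma}\label{lem:reduce}
Let $(y,\theta,h)$ be a chart, and suppose that $F^c$ contains $h$ and all the $y_i$, $\theta_i$, and $\theta_i(h)$. Then $h^{3n}\in\gen{\delta}{3cn}$ for every $n$-combination $\delta$.
\end{lemma}
\begin{proof}
Write $\delta=\sum_\gamma P_\gamma(y)\theta^\gamma$, where $|\gamma|\leq n$ and the polynomials $P_\gamma\in K[Y_1,\dots,Y_d]$ have degree at most $n$ and are not all zero. Choose $\nu$ with $P_\nu\neq0$ and $|\nu|$ maximal.

The map $\ad_j=[-,y_j]$ is a derivation of $D_R$. It kills $R$ and every $\theta_i$ with $i\neq j$, and it sends $\theta_j$ to $h$. Put $\ad^\nu=\ad_1^{\nu_1}\cdots\ad_d^{\nu_d}$. By the Leibniz rule, $\ad^\nu(\theta^\gamma)=0$ unless $\gamma_j\geq\nu_j$ for all $j$, and $\ad^\nu(\theta^\nu)=\nu!\,h^{|\nu|}$. Hence $\ad^\nu(\delta)=\nu!\,h^{|\nu|}P_\nu(y)$. This shows that
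\begin{equation}\label{eq:step}
h^\ell Q(y)\in\gen{\delta}{c\ell}
\end{equation}
holds for the pair $(\ell,Q)=(|\nu|,P_\nu)$.

For any $g=h^\ell Q(y)$, the product and chain rules give
\[ h\,[\theta_i,g]-\ell\,\theta_i(h)\,g=h^{\ell+2}\,\frac{\partial Q}{\partial Y_i}(y), \]
and the left side lies in $\gen{g}{2c}$. So if \eqref{eq:step} holds for $(\ell,Q)$, it holds for $(\ell+2,\partial Q/\partial Y_i)$. At most $n$ partial derivatives turn $P_\nu$ into a nonzero constant. Thus $h^\ell\in\gen{\delta}{c\ell}$ for some $\ell\leq3n$, and we multiply by $h^{3n-\ell}\in F^{c(3n-\ell)}$ to finish.
\end{proof}

\begin{proposition}\label{prop:key}
Assume that $\Spec(R)$ is connected and that $R$ satisfies the sandwich criterion. There are charts, numbered $1,\dots,k$, and an integer $C>0$ such that for all $n\in\N$:
\begin{enumerate}
\item every $n$-combination on one of these charts lies in $F^{Cn}$;
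\item if $\delta_j$ is an $n$-combination on the $j$th chart for each $j$, then $1\in\gen{\delta_1,\dots,\delta_k}{Cn}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:domain} and~\ref{lem:cover}, there are charts whose denominators satisfy $f^m=h_1+\cdots+h_k$ for some $m\geq1$. Take $c\geq1$ large enough for Lemma~\ref{lem:iterate}, and for Lemma~\ref{lem:reduce} on each chart. Set $C=3ck(m+1)$. Then (1) holds because $C\geq2c$.

Each monomial in the expansion of $f^{3kmn}=(h_1+\cdots+h_k)^{3kn}$ is the product of some $h_j^{3n}$ and an element of $F^{3c(k-1)n}$. Lemma~\ref{lem:reduce} therefore gives $f^{3kmn}\in\gen{\delta_1,\dots,\delta_k}{3ckn}$. Since $1\in\gen{f^{3kmn}}{3ckmn}$ by Lemma~\ref{lem:iterate}, we obtain (2).
\end{proof}

\begin{theorem}\label{thm:BI}
Assume that $\Spec(R)$ is connected and that $R$ satisfies the sandwich criterion. Let $\cFb$ be any filtration on $D_R$, and let $C$ be as in Proposition~\ref{prop:key}. If $M$ is a $D_R$-module with a compatible filtration $\cGb$ and $G^i\neq0$, then
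\[ \dim_K G^{i+2Cn}\geq\binom{n+d}{d}\qquad\text{for all } n\in\N. \]
In particular, $\Dim(M)\geq d$ whenever $M\neq0$.
\end{theorem}
\begin{proof}
Fix $n$. Suppose that each of the $k$ charts has an $n$-combination $\delta_j$ that kills $G^{i+Cn}$. Then all of $\gen{\delta_1,\dots,\delta_k}{Cn}$ kills $G^i$, which is impossible because this space contains $1$. So on some chart, the $\binom{n+d}{d}^2$ monomials $y^\mu\theta^\nu$ with $|\mu|,|\nu|\leq n$ give linearly independent elements of $\Hom_K(G^{i+Cn},G^{i+2Cn})$. Therefore
\[ \binom{n+d}{d}^2\leq\big(\dim_K G^{i+2Cn}\big)^2. \]
The last assertion follows from $\binom{n+d}{d}\geq n^d/d!$.
\end{proof}

Taking $\cFb$ to be a Bernstein filtration proves Theorem~\ref{thm:main}(1).

\begin{remark}
Proposition~\ref{prop:key} is two-sided, so the same proof applies to right modules. Connectedness cannot be omitted: the ring $K\times K[x]$ has dimension one and satisfies the criterion with $f=1$, but its first factor is a $D$-module of dimension zero.
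\end{remark}

\section{Linear simplicity from a dimension count}\label{sec:LS}

In this section, $R$ is $\N$-graded with $[R]_0=K$, and the filtration on $D_R$ is the Bernstein filtration $\cBb$ of slope $w$. To prove linear simplicity, we produce a combination on each chart from an arbitrary nonzero operator. The first step is the usual reduction to order zero, which is also used in \cite{JL}.

\begin{lemma}\label{lem:function}
If $\delta\in B^n$ is nonzero, then $\gen{\delta}{wn}$ contains a nonzero element of $[R]_{\leq n}$.
\end{lemma}
\begin{proof}
Define $B^i$ for all $i\in\Z$ by the rule in Definition~\ref{def:Ber}. Elements of $B^i$ raise degrees by at most $i$, so evaluation at $1$ shows that $B^i\cap R=[R]_{\leq i}$. Fix homogeneous generators $x_j$ of $R$ of degree less than $w$. A commutator with $x_j$ lowers the order and raises the degree by less than $w$, so $[B^i,x_j]\subseteq B^{i-1}$.

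Starting with $\delta$, take nonzero commutators with generators for as long as possible. The order drops each time, so after some number $\ell$ of steps we reach a nonzero operator that commutes with every $x_j$, that is, an element $r\in R$. Then $r\in B^{n-\ell}\cap R=[R]_{\leq n-\ell}$, which forces $\ell\leq n$. Finally, $r\in\gen{\delta}{w\ell}$ because $x_j\in B^w$.
\end{proof}

The second step is a quantitative form of the familiar growth argument for the Ore condition; cf.~\cite[Chapter~4]{KL}.

\begin{lemma}\label{lem:count}
Suppose that $R$ is a domain with $d\geq1$, and let $C\geq1$ be an integer. There is an integer $a\geq1$ with the following property. For all $y_1,\dots,y_d\in[R]_{\leq C}$, all $n\geq1$, and all nonzero $r\in[R]_{\leq n}$, some nonzero $P\in K[Y_1,\dots,Y_d]$ of degree at most $an$ satisfies $P(y)\in r\,[R]_{\leq Can}$.
\end{lemma}
\begin{proof}
By graded Noether normalization, there is $\lambda$ with $\dim_K[R]_i\leq\lambda i^{d-1}$ for all $i\geq1$. Choose $a$ with $a^d/d!>\lambda(Ca+1)^{d-1}$. Multiplication by $r$ is injective, so
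\[ \dim_K\frac{[R]_{\leq Can+n}}{r\,[R]_{\leq Can}}=\sum_{i=Can+1}^{Can+n}\dim_K[R]_i\leq\lambda(Ca+1)^{d-1}n^d<\frac{(an)^d}{d!}\leq\binom{an+d}{d}. \]
Hence the linear map $P\mapsto P(y)$ from polynomials of degree at most $an$ to this quotient has a nonzero kernel.
\end{proof}

\begin{theorem}\label{thm:BA}
If $R$ is $\N$-graded with $[R]_0=K$ and satisfies the sandwich criterion, then every Bernstein filtration $\cBb$ is linearly simple, with $\Dim(\cBb)=2d$ and $0<\ee(\cBb)<\infty$. Thus $R$ is a Bernstein algebra.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:domain}, $R$ is a domain. If $d=0$, then $D_R=R=K$ and the result is clear, so assume $d\geq1$. Take the charts and the constant $C$ from Proposition~\ref{prop:key}. Their coordinates are $1$-combinations, and so lie in $B^C\cap R=[R]_{\leq C}$. Take $a$ from Lemma~\ref{lem:count}, and set $L=w+2Ca$.

Let $\delta\in B^n$ be nonzero. By Lemma~\ref{lem:function}, there is a nonzero $r\in[R]_{\leq n}\cap\gen{\delta}{wn}$. If $n=0$, then $r\in K$ and $1\in\gen{\delta}{0}$. Otherwise, Lemma~\ref{lem:count} gives an $an$-combination on the $j$th chart of the form
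\[ \delta_j=P_j(y)\in r\,[R]_{\leq Can}\subseteq\gen{\delta}{(w+Ca)n}. \]
By Proposition~\ref{prop:key}, $1\in\gen{\delta_1,\dots,\delta_k}{Can}\subseteq\gen{\delta}{Ln}$. This proves linear simplicity.

For the upper bound on $\dim_K B^n$ we let the operators act on $R$, as in \cite[Section~4]{Hsu}. A nonzero $\delta\in B^n$ cannot kill $[R]_{\leq Ln}$, since otherwise all of $\gen{\delta}{Ln}$, including the identity, would kill $1\in R$. So $B^n$ embeds in $\Hom_K([R]_{\leq Ln},[R]_{\leq(L+1)n})$, and $\dim_K B^n=O(n^{2d})$.

For the lower bound, the operators $\delta_j$ in Proposition~\ref{prop:key}(2) cannot all be zero. So on some chart, the monomials $y^\mu\theta^\nu$ with $|\mu|,|\nu|\leq n$ are linearly independent, and $\dim_K B^{Cn}\geq\binom{n+d}{d}^2$. The two bounds give $\Dim(\cBb)=2d$ and $0<\ee(\cBb)<\infty$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

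\end{document}
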